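\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sld}{\operatorname{sl}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Lin--Wang type formula for Haefliger knots]{Lin--Wang type formula for Haefliger knots in every codimension at least three}
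\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Haefliger knot, crossing change, finite type invariant, James--Hopf invariant, linking class}

\begin{abstract}
K.~Sakai expressed the effect of a crossing change on a long embedding $\R^{4k-1}\hookrightarrow\R^{6k}$ by linking numbers of double point sets. We prove a crossing change formula for the isotopy class of a long embedding $\R^j\hookrightarrow\R^n$ whenever $n-j\ge3$. The formula is exact in even codimension and holds up to odd torsion in odd codimension. A second formula determines the odd torsion when $3n\ge4j+6$. It follows that the isotopy class itself is an invariant of order two if $n-j$ is even or $3n\ge4j+6$, and is always of order two up to odd torsion. The inequality is sharp: for every odd $n-j\ge5$ the isotopy class is not of order two when $3n=4j+5$. We also show that, for $3n\ge4j+6$, an embedding can be unknotted by crossing changes if and only if it is trivial in $\R^{n+1}$.
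\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Write $\K_{n,j}$ for the space of \emph{long embeddings} $\R^j\hookrightarrow\R^n$, the smooth embeddings which agree with the inclusion off a compact set. Let $p\colon\R^n\to\R^{n-1}$ be the projection along the last, or vertical, coordinate. For $n-j\ge3$, Haefliger \cite{H62,H66} showed that $\pi_0(\K_{n,j})$ is a finitely generated abelian group. It vanishes if $2n>3j+3$, and it is $\Z$ or $\Z/2$ if $2n=3j+3$. Below this line it is governed by unstable homotopy groups of spheres.

For $(n,j)=(6k,4k-1)$ the group is identified with $\Z$ by the Haefliger invariant $\calH$. Suppose that $p\circ f$ is a generic immersion, and that $f_A$ is obtained by changing the crossings along a union $A$ of components of its self-intersection. Using configuration space integrals, Sakai \cite[Theorem~2.5]{Sa} proved that
\begin{equation}\label{eq:Sakai}
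 \calH(f)-\calH(f_A)=\frac12\sum_{\epsilon,\epsilon'\in\{0,1\}}(-1)^{\epsilon+\epsilon'}\lk(L^\epsilon,R^{\epsilon'}).
\end{equation}
Here $L^0,L^1$ are the lower and upper preimages of $A$, and $R^0,R^1$ are those of the remaining crossings. This is an analogue of a formula of Lin and Wang \cite{LW} for classical knots, and it implies that $\calH$ is of order two. Gauniyal and Turchin \cite{GT} have since found a formula for $\calH(f)$ itself, which gives another proof of \eqref{eq:Sakai}, as well as formulas for links of $(2l-1)$-spheres in $\R^{3l}$. All these formulas concern the line $2n=3j+3$.

In this paper we treat every pair $(n,j)$ with $n-j\ge3$. Theorem~\ref{thm:main} expresses $[f]-[f_A]\in\pi_0(\K_{n,j})$ by linking classes of the double point sets, which now lie in a homotopy group of a sphere, and by one further class which compares the two embeddings $L^0,L^1$ of $A$. The formula is exact if $n-j$ is even, and holds after localization at $2$ if $n-j$ is odd. In the latter case Theorem~\ref{thm:odd} shows that \eqref{eq:Sakai}, read in the stable stems, gives the missing odd torsion for $3n\ge4j+6$.

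One might expect the isotopy class to have higher and higher order as $j$ grows with the codimension fixed. Theorem~\ref{thm:order} shows that, in even codimension or up to odd torsion, the order stays two. It also shows that the exception is real: in each odd codimension at least $5$, the order two property fails in the first dimension not covered by Theorem~\ref{thm:odd}. We do not determine the odd torsion in odd codimension when $3n\le4j+5$. Finally, Theorem~\ref{thm:unknot} identifies the embeddings which can be unknotted by crossing changes when $3n\ge4j+6$. For $(n,j)=(6,3)$ this question was studied by Murai and Ohba \cite{MO}.

The proofs use no integrals. We read off from the projection a map from the knot exterior to the James construction, together with a null-homotopy of its James--Hopf invariant, and insert these into Haefliger's classification. The description of Hopf invariants by linking manifolds and multiple points is due to Boardman--Steer \cite{BS} and Koschorke--Sanderson \cite{KS}. Hopf invariants and localization were applied to embedding problems by Williams \cite{Wi}. Lemma~\ref{lem:chi} is a form of the classical comparison between evaluation fibrations and the EHP sequence.

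The results are stated in \S\ref{s:results}. In \S\ref{s:example} we give two examples, the second of which proves the sharpness statement. In \S\ref{s:review} we recall Haefliger's classification and express it in terms of projections. Theorem~\ref{thm:main} is proved in \S\ref{s:main}, Theorems~\ref{thm:odd} and \ref{thm:order} in \S\ref{s:odd}, and Theorem~\ref{thm:unknot} in \S\ref{s:unknot}. Appendix~\ref{s:boxes} reduces more general crossing changes to the ones considered here.

\section{Notations and results}\label{s:results}
Put $q=n-j$ and $m=q-1\ge2$. We assume $j\ge2m-1$, since otherwise $\pi_0(\K_{n,j})=0$. The condition $3n\ge4j+6$ reads $j\le3m-3$. Put
\[
 \Bbbk=\begin{cases}\Z&m\text{ odd},\\ \Z_{(2)}&m\text{ even},\end{cases}
 \qquad
 \calN=\ker\bigl(\pi_0(\K_{n,j})\to\pi_0(\K_{n+1,j})\bigr).
\]
We write $E$ for suspension, $\iota$ for the identity of a sphere and $\pi^s_*$ for the stable stems. Paths are concatenated from left to right by $*$, and $\overline\gamma$ is the reverse of $\gamma$. Homotopies of paths fix the ends, and reparametrizations are suppressed.

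\begin{definition}\label{def:crossing}
Let $f\in\K_{n,j}$ be such that $g=p\circ f$ is an immersion. A \emph{crossing} of $f$ is an open and closed subset $A$ of the self-intersection of $g$ along which exactly two sheets meet, and meet transversely. Write $g^{-1}(A)=L^0\sqcup L^1$ with $f(L^1)$ above $f(L^0)$. The \emph{crossing change} $f_A$ is the lift of $g$, unique up to vertical isotopy, in which the order of the sheets is reversed along $A$ and nowhere else.
\end{definition}

Thus $A$ is a closed $(j-m)$-manifold, possibly disconnected. The rest of the self-intersection may have points of any multiplicity. If $g$ is self-transverse, the remaining pairs of points with equal projection form a manifold. We denote it by $R^0$ or $R^1$ according as it is immersed in $\R^j$ by the lower or by the upper point.

We assume that $g$ has a normal framing which is standard at infinity, and we fix one. This is no loss of generality. Indeed, let $f^*$ be the mirror image of $f$ under reflection of both source and target in a distant hyperplane $x_2=\text{const}$. A framing of $g$ and its mirror image give a framing for $f\sharp f^*$ which can be made standard at infinity, and the summand $f^*$ does not affect $[f]-[f_A]$.

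Let $D\subset\R^m$ be the unit disc, $S^m=D/\partial D$, $I=[0,1]$ and $M=\R^j\times D$. A vector of $\R^m$ also denotes its image under the collapse $\R^m\to S^m$. Thicken $f$ to a thin tube by means of the framing and the vertical direction, rescale the last $q$ coordinates, and let the tube widen near infinity (compare \cite{Bu}). We obtain an embedding
\[
 \tilde f\colon M\times I\to M\times I,\qquad \tilde f(y,z)=\bigl(\tilde g(y),\,h_0(y)+zh_1(y)\bigr),\quad h_1>0,
\]
which is the identity off a compact set. We call it a \emph{diagram} of $f$. We can choose the diagram, a neighborhood $V\cong A\times\R^m\times\R^m$ of $A$, and tubular neighborhoods $\nu_\epsilon\colon A\times\R^m\to\R^j$ of $L^\epsilon$ so that $\tilde g^{-1}(V)$ consists of the two sheets
\begin{equation}\label{eq:coord}
 \tilde g(\nu_0(c,u),v)=(c,u,v),\qquad \tilde g(\nu_1(c,u),v)=(c,v,-u),
\end{equation}
on each of which $h_0$ and $h_1$ are constant. The maps $\nu_\epsilon$ frame $L^\epsilon$, and $R^\epsilon$ is framed by the same rule. The sign in \eqref{eq:coord} makes the two induced stable framings of $A$ agree.

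Let $J=J(S^m)\simeq\Omega S^{m+1}$ and $Z=J(S^m\wedge S^m)\simeq\Omega S^{2m+1}$ be the James monoids \cite{J55}. For a word $w=v_1\cdots v_r\in J$ and $v\in S^m$, put $w\wedge v=(v_1\wedge v)\cdots(v_r\wedge v)\in Z$. The James--Hopf map $H\colon J\to Z$ is defined by
\begin{equation}\label{eq:H}
 H(1)=1,\qquad H(wv)=H(w)\,(w\wedge v).
\end{equation}
By James' theorem \cite{J56}, the inclusion of $S^m$ in the homotopy fiber of $H$ is an isomorphism on $\pi_*\otimes\Bbbk$. The map $w\mapsto w\wedge-$ sends $J$ to $\Omega^mZ$. We put
\[
 \Theta=\pi_{j+1}(\Omega^mZ,S^m)=\pi_{j+1}(\Omega^qS^{m+q},S^m)
\]
and define
\[
 P\colon\pi_{j+1}(Z)\xrightarrow{H_*^{-1}}\pi_{j+1}(J,S^m)\otimes\Bbbk\longrightarrow\Theta\otimes\Bbbk .
\]
For $j=2m-1$, the group $\Theta$ is $\Z$ if $m$ is even and $\Z/2$ if $m$ is odd \cite{J54}, and $P$ carries a generator to a generator.

A \emph{label} is a compactly supported map $a\colon M\to J$. For $y=(x,v)\in M$ write $v(y)=v$. Write $y'\succ y$ if $\tilde g(y')=\tilde g(y)$ and the segment $\tilde f(y'\times I)$ lies above $\tilde f(y\times I)$. Define
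\begin{align*}
 \lambda_f(y)&=\prod_{y'\succ y}v(y'), & T_f(a)(y)&=\prod_{y'\succ y}a(y')\wedge v(y'),\\
 B_0(a)(y)&=a(y)\wedge v(y), & B_f(a)(y)&=\prod_{\tilde g(y')=y}a(y')\wedge v(y').
\end{align*}
All products are taken from the top down. They are continuous, because a factor can appear or disappear only when $v(y')\in\partial D$.

Let $\alpha_\epsilon$ be the Pontryagin--Thom map of $L^\epsilon$, that is, the label with $\alpha_\epsilon(\nu_\epsilon(c,u),v)=u$ which is trivial elsewhere. Separating the parts outside and inside $\tilde g^{-1}(V)$, we write
\[
 \lambda_f=\rho\,\alpha_0,\qquad T_f(a)=T_R(a)\,T_A(a).
\]
The label $\rho$ is the Pontryagin--Thom map of $R^0$.

Let $\e\in\R^j$ be the first unit vector, and put $a^t(x,v)=a(x+t\e,v)$. The parameter $t$ will run over $[0,\tau]$, with $\tau$ so large that $a^\tau$ is supported far from the knotted part. Then $T_f(a^\tau)=1$ and $B_f(a^\tau)=B_0(a^\tau)$. Hence we have the \emph{sliding path}
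\[
 \sld_f(a)=B_0(a^t)*\overline{B_f(a^t)}\qquad\text{from }B_0(a)\text{ to }B_f(a).
\]
At $(c,u_0,u_1)\in V$ we have $B_f(\alpha_0)=u_0\wedge u_1$ and $B_f(\alpha_1)=(-u_1)\wedge u_0$. The quarter turn of $(u_0,u_1)$ gives a path $r_A$ between these two maps.

\begin{definition}\label{def:classes}
(1) Let $\sigma(A)\in\Theta$ be the class of the path $\sld_f(\alpha_0)*r_A*\overline{\sld_f(\alpha_1)}$, regarded as a compactly supported map $(\R^j\times I,\R^j\times\partial I)\to(\Omega^mZ,S^m)$.

(2) For $w\colon A\to\Omega J$, let $\langle w\rangle_\epsilon\in\pi_{j+1}(Z)$ be the class of $(\nu_\epsilon(c,u),t)\mapsto w(c)(t)\wedge u$. For a label $a$ which is trivial on $L^{\epsilon'}\times D$, and a label $b$ supported in $\tilde g^{-1}(V)$, define the \emph{linking classes}
\[
 \lk_\epsilon(L^{\epsilon'},a)=\bigl\langle c\mapsto a^t(\nu_{\epsilon'}(c,0),0)\bigr\rangle_\epsilon,\qquad
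 \lk(R^1,b)=[T_R(b^t)]
\]
in $\pi_{j+1}(Z)=\pi_{j+2}(S^{2m+1})$. In the second argument we write $R^0$ for $\rho$ and $L^\epsilon$ for $\alpha_\epsilon$.
\end{definition}

Geometrically, $\sigma(A)$ is the trace of a framed isotopy of $A$ in $\R^n$. It slides $L^0$ in from infinity along the knot, lifts it to $L^1$, and slides it out again. A linking class is represented by the framed manifold of solutions of $x'=x+t\e$, $t>0$, with $x$ in the first argument and $x'$ in the second. The subscript records which copy of $A$ is used to place this manifold in Euclidean space.

\begin{theorem}\label{thm:main}
Let $n-j\ge3$. There is an epimorphism $\Pi\colon\Theta\otimes\Bbbk\to\calN\otimes\Bbbk$, depending only on $(n,j)$, with the following property. For every $f\in\K_{n,j}$ with immersed projection and every crossing $A$ of $f$,
\begin{equation}\label{eq:main}
 [f]-[f_A]=\Pi\bigl(\sigma(A)+P(\ell_0-\ell_1)\bigr)\quad\text{in }\pi_0(\K_{n,j})\otimes\Bbbk,
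\end{equation}
where
\[
 \ell_\epsilon=\lk_\epsilon(L^\epsilon,R^0)-\lk_\epsilon(L^{1-\epsilon},R^0)-\lk_\epsilon(L^{1-\epsilon},L^\epsilon)-\lk(R^1,L^\epsilon).
\]
\end{theorem}

The map $\Pi$ is defined in \eqref{eq:Pi}. Up to an explicit isomorphism, it is the connecting map of Haefliger's suspension sequence.

\begin{remark}\label{rem:stable}
Suppose that $g$ is self-transverse and $j\le4m-2$. Then the linking classes lie in $\pi^s_{j-2m+1}$, the subscripts are immaterial, and $\lk(N',N)=(-1)^m\lk(N,N')$. Thus
\begin{equation}\label{eq:stable}
 \ell_0-\ell_1=2\lk(L^0-L^1,R^0)-\lk(R^1,L^0-L^1)+(1-(-1)^m)\lk(L^0,L^1).
\end{equation}
For $j=2m-1$ these are ordinary linking numbers, and $\Pi$ is an isomorphism. If $m$ is even, nothing is lost by localizing the group $\Z$. If $m$ is odd, \eqref{eq:main} says that the $\Z/2$-valued Haefliger invariant changes by $\sigma(A)+\lk(R^1,L^0\sqcup L^1)$.
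\end{remark}

\begin{theorem}\label{thm:odd}
Let $n-j\ge3$ be odd and $3n\ge4j+6$. There is an epimorphism $\calS\colon\pi^s_{j-2m+1}[\frac12]\to\calN[\frac12]$, depending only on $(n,j)$, such that for every crossing $A$ of an embedding $f$ whose projection is a self-transverse immersion,
\[
 [f]-[f_A]=\calS\Bigl(\frac12\sum_{\epsilon,\epsilon'}(-1)^{\epsilon+\epsilon'}\lk(L^\epsilon,R^{\epsilon'})\Bigr)
 \quad\text{in }\pi_0(\K_{n,j})[\tfrac12].
\]
\end{theorem}

For $2n=3j+3$ this is \eqref{eq:Sakai}. Together, the two theorems determine $[f]-[f_A]$ integrally when $n-j$ is even or $3n\ge4j+6$.

Given disjoint crossings $A_1,A_2,A_3$ of $f$, let $f_S$ be obtained by changing those $A_i$ with $i\in S$. Following \cite[Definition~2.8]{Sa}, an invariant $u$ with values in an abelian group is \emph{of order two} if $\sum_{S\subset\{1,2,3\}}(-1)^{|S|}u(f_S)$ always vanishes.

\begin{theorem}\label{thm:order}
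Let $n-j\ge3$.
\begin{enumerate}[\rm(i)]
\item The invariant $f\mapsto[f]\in\pi_0(\K_{n,j})$ is of order two modulo odd torsion. It is of order two if $n-j$ is even or $3n\ge4j+6$.
\item It is not of order two if $n-j\ge5$ is odd and $3n=4j+5$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unknot}
Let $n-j\ge3$ and $3n\ge4j+6$. A long embedding is trivial in $\R^{n+1}$ if and only if it is isotopic to an embedding $f$ with a crossing $A$ such that $f_A$ is trivial in $\R^n$.
\end{theorem}

\begin{remark}
By Appendix~\ref{s:boxes}, Theorem~\ref{thm:order}(i) also holds when other sheets pass above or below the two which are exchanged, or when the projection has singular points away from the crossings.
\end{remark}

\section{Examples}\label{s:example}
We use closures of high-dimensional pure braids; compare \cite{Ko}. Take distinct points $p_0,\dots,p_r\in\R^m\subset\R^q$ and the parallel spheres $\Sigma_i=S^j\times\{p_i\}$ in a standard $S^j\times\R^q\subset\R^n$. Let $\Delta\subset\R^q$ consist of small round spheres centered at $p_1,\dots,p_r$, joined to $p_0$ by horizontal arcs. Let $x_i$ denote the meridian of $\Sigma_i$.

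Given a map $b\colon S^j\to\Delta$ which equals $p_0$ on a disc and is transverse to the poles, replace $\Sigma_0$ by the graph of $b$. Join the components to one another, and to the standard $\R^j$, by horizontal tubes compatible with the orientations. The class of the resulting $f\in\K_{n,j}$ depends only on the homotopy class of $b$, and it is zero if $b$ is null-homotopic. The projection of $f$ is an immersion whose crossings correspond to the poles. Let $A_i$ be the crossing at the north pole of the $i$th sphere. After it is changed, that sphere no longer encloses $p_i$, so $x_i$ is replaced by $0$ in $b$.

\subsection{Three components}\label{ss:three}
Let $j\le3m-3$ and $b=[x_1,x_2]\circ\beta$ with $\beta\in\pi_j(S^{2m-1})=\pi^s_{j-2m+1}$. Let $N_i$ and $S_i$ be the preimages of the $i$th north and south pole. Then $\lk(N_1,N_2)=\pm\beta$ (see \cite{BS}). Also $\lk(N_1,S_1)=0$, because $b$ becomes null-homotopic when $\Delta$ is collapsed onto the first sphere.

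Take $A=A_1$. On $\Sigma_0$ we have $L^1=N_1$, $N_2\subset R^1$ and $S_1\sqcup S_2\subset R^0$. On $\Sigma_1$ we have $L^0=N_1$ and $S_1\subset R^1$. For even $m$ we have $\lk(N_1,S_2)=-\lk(N_1,N_2)$, since the vertical projection of a sphere has opposite local degrees at its poles. Hence
\begin{equation}\label{eq:Borromean}
 \sum_{\epsilon,\epsilon'}(-1)^{\epsilon+\epsilon'}\lk(L^\epsilon,R^{\epsilon'})=\pm2\beta\qquad(m\text{ even}).
\end{equation}
For any $m$, changing $A_2$ moves $N_2\subset\Sigma_0$ from $R^1$ to $R^0$ and multiplies its framing vectors by $-1$. Its contribution to \eqref{eq:stable} passes from $\lk(N_2,N_1)$ to $-2\lk(N_2,N_1)$. Thus
\begin{equation}\label{eq:three}
 (\ell_0-\ell_1)(f,A_1)-(\ell_0-\ell_1)(f_{A_2},A_1)=\pm3\beta .
\end{equation}

\subsection{Four components}
\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
Here $m\ge4$ is even and $j=3m-2$. Take $b=[x_1,[x_2,x_3]]$. Then $f_S$ is trivial for $S\ne\emptyset$, so it suffices to show that $f$ is not trivial. We work with the corresponding knot in $S^n$.

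Let $\lambda^\pm\in\pi_j(S^m)$ be the classes of its upward and downward push-offs in its complement. For a trivial knot, the push-offs along opposite normal fields differ by the antipodal map of $S^m$. So triviality would give $\lambda^-=(-\iota)\circ\lambda^+$.

The complement of the link together with the solid tubes is homotopy equivalent to the wedge of the four meridians. It has the same $\pi_j$ as the complement of the link. The upward and downward push-offs of $\Sigma_i$ represent the same class $\lambda_i$, by rotation in $\R^q$. The inclusion into the knot complement is the folding map $\nabla$, so $\lambda^+=\lambda^-=\sum_i\nabla\lambda_i$. A regular neighborhood of the link and the solid tubes is bounded by a connected sum of four copies of $S^j\times S^m$. Its top cell gives Haefliger's relation \cite{H66b}
\begin{equation}\label{eq:relation}
 \textstyle\sum_{i=0}^3[x_i,\lambda_i]=0 .
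\end{equation}
Deleting any component makes the link and its push-offs trivial. By Hilton's theorem \cite{Hil}, $\lambda_i$ is therefore an integral combination of triple Whitehead products containing each of the other three meridians once. In particular $\lambda_0=[x_1,[x_2,x_3]]$.

We compute in the graded Lie ring on generators $x_i$ of odd degree; this changes all the $\lambda_i$ by one common sign. Expanding $[[x_0,x_1],[x_2,x_3]]+[[x_2,x_3],[x_0,x_1]]=0$ by the Jacobi identity shows that
\[
 \lambda_1=[x_0,[x_2,x_3]],\qquad\lambda_2=[x_3,[x_0,x_1]],\qquad\lambda_3=[x_2,[x_0,x_1]]
\]
solve \eqref{eq:relation}. The solution is unique, because the six brackets $[x_i,[x_k,[x_l,x_0]]]$ with $\{i,k,l\}=\{1,2,3\}$ are linearly independent. Hence $\lambda^\pm=4[\iota,[\iota,\iota]]$. The class $[\iota,[\iota,\iota]]$ has order $3$ for even $m\ge4$ (see \cite{Sh}), and composition with $-\iota$ changes its sign. So $\lambda^-\ne(-\iota)\circ\lambda^+$.
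\end{proof}

\section{A review of Haefliger's classification, and its expression by diagrams}\label{s:review}
\subsection{Haefliger's classification}
Identify $D^q$ with $D\times I$. Let $G_q$ be the space of degree one self-maps of the pair $(D^q,\partial D^q)$, and $F_q$ the space of based degree one self-maps of $S^q=D^q/\partial D^q$. Let $\pi\colon G_q\to F_q$ be the natural map. Both spaces stabilize to the same space $G$. Haefliger's isomorphism $\pi_0(\K_{n,j})\cong\pi_{j+1}(G;SO,G_q)$ \cite[Theorem~3.4]{H66} yields a homomorphism
\[
 \partial_H\colon\pi_{j+1}(F_q,G_q)\to\pi_0(\K_{n,j}).
\]
Its image is $\calN$, by the exactness of his suspension sequence \cite[\S6]{H66}.

Let $\tilde f$ be a diagram and $\BB\subset\R^j$ a large ball. Put
\[
 X=(\BB\times D^q)\setminus\tilde f(\BB\times\operatorname{Int}D^q),\qquad X_0=\tilde f(\BB\times\partial D^q).
\]
Both spaces are simply connected, and $H_*(X,X_0)=0$ by excision. So $X_0$ is a deformation retract of $X$. The map $\mathrm{pr}_2\circ\tilde f^{-1}$ therefore extends from the tube to a map $(\BB\times D^q,X)\to(D^q,\partial D^q)$. We regard the extension as an element $\phi_f\in\Omega^jG_q$. Then $k_f=\pi\phi_f\in\Omega^jF_q$ is the Pontryagin--Thom collapse of $f$.

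Call a path $k_s$ in $\Omega^jF_q$ from $k_{f_0}$ to $k_{f_1}$ \emph{admissible} if it is stably homotopic to the path of collapse maps of a framed isotopy from $f_0$ to $f_1$ in some $\R^{n+l}$. Haefliger defines his isomorphism by applying the construction $f\mapsto\phi_f$ along a framed isotopy, in a large Euclidean space, from $f$ to the standard embedding with some framing (\cite[Theorem~2.3]{H66}; see also \cite[\S1.3]{Ga}). We may obtain such an isotopy for $f_0$ by passing through $f_1$. Consequently, with the appropriate sign for $\partial_H$, every admissible path satisfies
\begin{equation}\label{eq:Haefliger}
 [f_0]-[f_1]=\partial_H(d),\qquad d=[k_s;\phi_{f_0},\phi_{f_1}]\in\pi_{j+1}(F_q,G_q).
\end{equation}
Here and below, the bracket denotes the relative homotopy class of a path with given lifts of its ends.

\subsection{The homomorphism $\Pi$}
Let $Y$ be the homotopy fiber of $H$. A \emph{lifted label} is a compactly supported map $\mu=(a,\Lambda)\colon M\to Y$; thus $\Lambda$ is a null-homotopy of $H(a)$. Labels with values in $S^m$ are lifted by the constant homotopy. Let $\Gamma$ be the homotopy fiber of the map
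\[
 Y^D\to\Omega^mZ,\qquad(a,\Lambda)\mapsto\bigl(v\mapsto a(v)\wedge v\bigr).
\]
By James' theorem, $\pi_j(\Gamma)\otimes\Bbbk=\Theta\otimes\Bbbk$.

Lifted labels $\mu_i=(a_i,\Lambda_i)$ and a path $\gamma$ from $B_0(a_0)$ to $B_0(a_1)$ define a class $[\gamma;\mu_0,\mu_1]\in\pi_j(\Gamma)$. These classes are additive under concatenation, and under the union of data separated by a hyperplane of $\R^j$. For a path of labels $a_s$, the definition of $P$ gives
\begin{equation}\label{eq:P}
 [B_0(a_s);\mu_0,\mu_1]=P\bigl[\,\overline{\Lambda_0}*H(a_s)*\Lambda_1\bigr].
\end{equation}

Let $\calE$ be obtained by attaching $J\times S^m\times I$ to $J$ by
\[
 (w,*,z)\sim w,\qquad(w,v,1)\sim w,\qquad(w,v,0)\sim wv .
\]
This is the usual model of the path space of $S^q$. It is contractible, and the map $\pi\colon(\calE,J)\to(S^q,*)$, $(w,v,z)\mapsto(v,z)$, induces isomorphisms of homotopy groups.

Let $\calG$ be the space of pairs $(U,N)$, where $U\colon(D^q,\partial D^q)\to(\calE,J)$ satisfies $\pi U\in F_q$, and $N$ is a null-homotopy of $HU|_{\partial D^q}$. The map $(v,z)\mapsto(1,v,z)$ with the constant homotopy is a base point $i\in\calG$. Composition with $i$ is a map $G_q\to\calG$ over $F_q$. Since $\calE$ is contractible, $\calG$ is equivalent to the space of degree one maps $S^m\to Y$. Hence $G_q\to\calG$ is an isomorphism on $\pi_l\otimes\Bbbk$ for $l\ge2$.

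A point of $\Gamma$ is a pair $(\mu,N)$, where $\mu=(a,\Lambda)\in Y^D$ and $N$ is a based null-homotopy of $v\mapsto a(v)\wedge v$. Define $\chi(\mu,N)\in\calG$ by $U(v,z)=(a(v),v,z)$, with the null-homotopy $\Lambda_t(v)N_t(v)$ on the bottom face $D\times0$ and $\Lambda_t(v)$ on the other faces. This makes sense by \eqref{eq:H}, and $\pi\chi(\mu,N)=\id$.

\begin{lemma}\label{lem:chi}
The map $\chi$ induces a weak equivalence from $\Gamma$ to the homotopy fiber of $\calG\to F_q$.
\end{lemma}
\begin{proof}
Evaluation at a point of $\partial D\times1$ gives compatible fibrations of $\Gamma$ and $\calG$ over $Y$. Their fibers are equivalent to $\Omega^{m+1}Z$ and to the degree one component $\Omega^m_1Y$. On these fibers, $\Gamma\to\calG\to F_q$ restricts to $\Omega^{m+1}Z\to\Omega^m_1Y\to\Omega^m_1J\simeq F_q$. This is a fibration sequence by the definition of $Y$.
\end{proof}

We obtain a homomorphism
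\[
 \psi\colon\pi_{j+1}(F_q,G_q)\to\pi_{j+1}(F_q,\calG)\cong\pi_j(\Gamma)
\]
which is an isomorphism after tensoring with $\Bbbk$. Define the epimorphism
\begin{equation}\label{eq:Pi}
 \Pi=\partial_H\circ\psi^{-1}\colon\Theta\otimes\Bbbk\to\calN\otimes\Bbbk .
\end{equation}

\subsection{Comparison of two diagrams}
Let $C$ be the space of configurations of little intervals in $I$ with labels in $S^m$, in which intervals labeled by the base point may be omitted. There are weak equivalences $C\to J$, reading the labels from the top down, and $C\to\Omega S^q$, by collapsing \cite{May}. We write $H$ also for the composite $C\to J\to Z$.

The segments $\tilde f(y\times I)$, labeled by $v(y)$, define a map $\kappa_f\colon M\to C$ which corresponds to $k_f$. We call a path $\kappa_s$ of such maps admissible if the corresponding path $k_s$ is admissible. By \eqref{eq:H},
\[
 H\kappa_f=B_f(\lambda_f),\qquad H\lambda_f=T_f(\lambda_f).
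\]
Thus $\mu_f=(\lambda_f,\Lambda_f)$, with $\Lambda_f=T_f(\lambda_f^t)$, is a lifted label.

\begin{proposition}\label{prop:key}
Let $\kappa_s$ be an admissible path from $\kappa_{f_0}$ to $\kappa_{f_1}$, and let $d$ be its class in \eqref{eq:Haefliger}. Then
\[
 \psi(d)=[\gamma;\mu_{f_0},\mu_{f_1}],\qquad\text{where }\gamma=\sld_{f_0}(\lambda_{f_0})*H\kappa_s*\overline{\sld_{f_1}(\lambda_{f_1})}.
\]
\end{proposition}
\begin{proof}
Let $\kappa\colon S^m\to C$ have degree one, and let $N$ be a based null-homotopy of $H\kappa$. Define $O(\kappa,N)\in\calG$ as follows. Let $w$ be the word formed by the intervals of $\kappa(v)$ above $z$. Put $U(v,z)=(w,v',z')$ if $z$ has relative position $z'$ in an interval labeled $v'$, and $U(v,z)=w$ otherwise. Use the null-homotopy $N$ on the bottom face and the constant one elsewhere. Then $\pi O(\kappa,N)$ is the collapse of $\kappa$.

For a diagram $\tilde f$, the same rule defines a map $U_f\colon(\BB\times D^q,X)\to(\calE,J)$ covering $k_f$. On the tube we have $U_f\tilde f(y,z)=(\lambda_f(y),v(y),z)$. At a point of $X$, form the product $\prod\lambda_f^t(y')\wedge v(y')$ over the segments above that point. By \eqref{eq:H} it equals $HU_f$ for $t=0$. It is trivial once the support of $\lambda_f^t$ has left $\BB$; in this proof we let $t$ run on until that happens. So $U_f|_X$ is lifted to $Y$.

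The discs $\tilde f(x\times D^q)$ and $x\times D^q$, for $x\in\BB$, have their boundaries in $X$ and coincide for $x\in\partial\BB$. Restriction to them gives a map
\[
 \Phi_f=\chi\bigl(\mu_f,B_0(\lambda_f^t)\bigr)\cup O\bigl(\kappa_f,B_f(\lambda_f^t)\bigr)\colon\ S^j=\BB\cup\BB\to\calG
\]
which lifts $\id\cup k_f$. It takes the value $i$ at the point $x_0\in\partial\BB$ in the direction $\e$.

We claim that $\Phi_f$ is homotopic to $i\cup i\phi_f$ through based lifts of $\id\cup k_f$. Contracting $\BB$ to $x_0$ deforms the first hemisphere to the constant $i$ within $\pi^{-1}(\id)$. Extend the resulting homotopy of $X_0\to Y$ over $X$. This does not affect the composite with $\pi$, which is constant on $X$. The final map $X\to Y$ agrees with $i\phi_f$ on the deformation retract $X_0$, so it is homotopic to $i\phi_f$ relative to $X_0$. Restricting these homotopies to the discs proves the claim. Hence the image of $d$ in $\pi_{j+1}(F_q,\calG)$ is $[\id\cup k_s;\Phi_{f_0},\Phi_{f_1}]$.

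Take $\BB$ so large that it contains the supports of the sliding paths. Then the null-homotopy $B_0(\lambda_f^t)$ is homotopic to $\sld_f(\lambda_f)*B_f(\lambda_f^t)$ relative to $\partial\BB$. Moreover, any two families $N$ of null-homotopies of $H\kappa_f$ over $\BB$ which are constant at $x_0$ are homotopic, because $\BB$ is contractible. So for any such $N$ we may replace $\Phi_f$ by
\[
 \chi\bigl(\mu_f,\sld_f(\lambda_f)*N\bigr)\cup O(\kappa_f,N).
\]
Choose such a family $N_1$ for $f_1$. Put $N_s=H\kappa|_{[s,1]}*N_1$, and use $N_0$ for $f_0$. The maps $O(\kappa_s,N_s)$ lift the path $k_s$ on the second hemisphere. What remains of our class is the difference of the first hemispheres. This is the image under $\chi$ of the sphere
\[
 (\mu_{f_0},\gamma*N')\cup(\mu_{f_1},N'),\qquad N'=\sld_{f_1}(\lambda_{f_1})*N_1,
\]
and this sphere represents $[\gamma;\mu_{f_0},\mu_{f_1}]$ in $\pi_j(\Gamma)$.
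\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}
\subsection{A local model of the crossing change}
We call a label, a homotopy or a modification \emph{fiberwise} if it is compactly supported over $V$ and independent of $c\in A$. We refer to the two sheets in \eqref{eq:coord} as sheet $0$ and sheet $1$. To apply Proposition~\ref{prop:key} we must first correct the framing of $f_A$.

\begin{lemma}\label{lem:model}
A fiberwise modification of $\tilde f$ gives a diagram of an embedding $\hat f$ isotopic to $f_A$, with the following properties.
\begin{enumerate}[\rm(a)]
\item In each fiber $\R^{2m}$, sheet $0$ keeps its projection and passes over sheet $1$. The projection of sheet $1$ is changed only in a small ball away from sheet $0$, where it acquires finitely many transverse double points.
\item There is a fiberwise admissible path $\kappa_s$ from $\kappa_f$ to $\kappa_{\hat f}$.
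\end{enumerate}
\end{lemma}
\begin{proof}
We work with two framed $m$-dimensional sheets in $\R^{2m+1}$, and then take the product with $A$. In one more dimension the crossing change is realized by a framed isotopy. Its collapse maps form a compactly supported homotopy of maps $\R^{2m+1}\to\Omega^\infty\Sigma^\infty S^q$ whose ends take values in $S^q$. The only obstruction to deforming this homotopy into $S^q$ lies in
\[
 \pi_{2m+2}(\Omega^\infty\Sigma^\infty S^q,S^q)=\pi_q(G,F_q).
\]
An element of $\pi_q(SO,SO_q)$ consists of a twist of the framing over a small $m$-disc and a stable homotopy undoing it. Inserting it in sheet $1$ changes the obstruction by its image in $\pi_q(G,F_q)$. The map $\pi_l(SO,SO_q)\to\pi_l(G,F_q)$ is an isomorphism for $l<2q-2$ \cite{J54}, and $q\ge3$. So we can make the obstruction vanish.

By the compression theorem \cite{RS}, a $C^0$-small framed isotopy supported near the small disc makes the last framing vector vertical again. A perturbation then gives (a). These isotopies take place in $\R^{2m+1}$, so they preserve the existence of an admissible path. The path lifts to $C$ because $C\to\Omega S^q$ is a weak equivalence.
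\end{proof}

Fix a ball $K\supset D$ centered at $0\in\R^m$ such that the modification and the path $\kappa_s$ are supported over $A\times K\times K$.

\subsection{Properties of sliding}
For a path of labels $a_s$, the two-parameter family $a_s^t$ gives
\begin{equation}\label{eq:natural}
 \sld_f(a_0)*B_f(a_s)\simeq B_0(a_s)*\sld_f(a_1).
\end{equation}
Call a label \emph{simple} if it is trivial at every point which shares its image under $\tilde g$ with another point. If $a$ or $b$ is simple, then $B_f(ab)=B_f(a)B_f(b)$.

\begin{lemma}\label{lem:product}
If $b$ is simple, then $\sld_f(ab)\simeq\sld_f(a)\sld_f(b)$.
\end{lemma}
\begin{proof}
The operator $B_0$ is multiplicative. The families $B_f(a^sb^t)$ and $B_f(a^s)B_f(b^t)$, for $(s,t)\in[0,\tau]^2$, agree on the edges $t=0$ and $s=\tau$. In each family the diagonal path is homotopic to the path along these two edges.
\end{proof}

\begin{lemma}\label{lem:slide}
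Let $a$ be trivial on $\nu_\epsilon(A\times2K)\times D$ for $\epsilon=0,1$. Then $\sld_f(a)\simeq\sld_{\hat f}(a)$ and $\sld_f(a)\simeq\sld_{f_A}(a)$.
\end{lemma}
\begin{proof}
We compare $B_f$ and $B_{\hat f}$ along the path $a^t$, which we may replace by any homotopic path. The two operators agree outside $A\times K\times K$. By shrinking discs inside $2K$, we may assume that the path is constant on each $\nu_\epsilon(c\times K)\times D$ at each time. Its values there form two maps $w_0,w_1\colon A\to\Omega J$. Every homotopy of the pair $(w_0,w_1)$ extends to a homotopy of the path. So we may assume that the pair is a concatenation $(w,w)*(w',1)$, where $w=w_1$ and $w'=\overline{w_1}*w_0$.

On the second part only sheet $0$ contributes over $A\times K\times K$, so $B_f=B_{\hat f}$. On the first part, let $\varphi_{c,t}\colon J\to Z$ be the homomorphism extending $v\mapsto w(c)(t)\wedge v$. Over $c\times K\times K$ we then have $B_f=\varphi_{c,t}\kappa_f$ and $B_{\hat f}=\varphi_{c,t}\kappa_{\hat f}$. The maps $\varphi_{c,t}\kappa_s$ give the required homotopy. It is stationary at both ends of this part, where $w(c)(t)=1$.

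For $f_A$, use the concatenation $(w_0,1)*(1,w_1)$. Then $B_f=B_{f_A}$ on both parts.
\end{proof}

\begin{lemma}\label{lem:two}
If $m$ is odd, then $2P\langle w\rangle_\epsilon=0$ for every $w\colon A\to\Omega J$.
\end{lemma}
\begin{proof}
The class $\langle w\rangle_\epsilon$ is adjoint to a composite
\[
 S^2\wedge S^j\to S^2\wedge A_+\wedge S^m\to S^{m+1}\wedge S^m .
\]
The first map is the double suspension of a collapse, and the second is the $m$-fold suspension of the adjoint of $w$. So the class is $E^2\beta$ for some $\beta\in\pi_j(S^{2m-1})$. The homomorphism $P$ is induced by a map $\Omega Z\to\Gamma$. Its restriction $\xi$ to the bottom sphere lies in $\pi_{2m-1}(\Gamma)=\Z/2$. Therefore $2P(E^2\beta)=PE^2((2\iota)\circ\beta)=(2\xi)\circ\beta=0$.
\end{proof}

\subsection{The computation}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Haefliger} and Proposition~\ref{prop:key}, we have $[f]-[f_A]=\Pi(\theta)$, where $\theta=[\gamma;\mu_f,\mu_{\hat f}]$. Write
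\[
 \lambda_{\hat f}=\rho\,\hat\alpha,\qquad T_{\hat f}(a)=T_R(a)\,\hat T_A(a).
\]
Here $\hat\alpha$ is a fiberwise label on sheet $1$ with values in $S^m$.

\textbf{Step 1}. Let $\beta_\epsilon$ be a translate of $\alpha_\epsilon$ in the $u$-direction with support outside $2K$. These labels are simple for both diagrams, and $B_f(\beta_\epsilon)=B_{\hat f}(\beta_\epsilon)$. Let $b_s$ be the translation from $\alpha_0$ to $\beta_0$.

On a fiber, $H\kappa_s$ is a homotopy from $B_f(\alpha_0)$ to $B_{\hat f}(\hat\alpha)$, so the latter has degree one. Moving the support of $\hat\alpha$ out of $K$ shows that this is also the degree of $\hat\alpha$. Hence there is a fiberwise path $\hat b_s$ from $\hat\alpha$ to $\beta_1$ through $S^m$-valued labels on sheet $1$. Consider the fiberwise path
\[
 \omega=\overline{B_f(b_s)}*(H\kappa_s|_V)*B_{\hat f}(\hat b_s)
\]
from $B_f(\beta_0)$ to $B_f(\beta_1)$. Two such paths differ by an element of $\pi_{2m+1}(Z)=\Z/2$. Altering $\hat b_s$ by an element of $\pi_{m+1}(S^m)$ changes $\omega$ by its suspension, and this suspension map is onto. So we may assume that $\omega$ is homotopic to $r_A$, preceded and followed by the translations. By \eqref{eq:natural}, the path $\zeta=\sld_f(\beta_0)*\omega*\overline{\sld_f(\beta_1)}$ then satisfies $[\zeta;\beta_0,\beta_1]=\sigma(A)$.

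\textbf{Step 2}. Using \eqref{eq:natural}, and then Lemmas~\ref{lem:slide} and \ref{lem:product}, we get
\begin{align*}
 \gamma&\simeq B_0(\rho b_s)*\sld_f(\rho\beta_0)*\bigl(B_f(\rho)\,\omega\bigr)*\overline{\sld_{\hat f}(\rho\beta_1)}*\overline{B_0(\rho\hat b_s)}\\
 &\simeq B_0(\rho b_s)*\bigl(B_0(\rho)\,\zeta\bigr)*\overline{B_0(\rho\hat b_s)}.
\end{align*}
Translation gives $\zeta\simeq B_0(\beta_0^t)*\zeta^\tau*\overline{B_0(\beta_1^t)}$. Lift the labels $\rho\beta_\epsilon^\tau$ by $\Lambda_R=T_R(\rho^t)$. The middle portion $B_0(\rho)\zeta^\tau$ of $\gamma$ is the union of a constant path and a distant copy of $\zeta$, so it contributes $\sigma(A)$.

To the two outer portions we apply \eqref{eq:P}. By \eqref{eq:H} we have $H(\rho b_s)=H(\rho\hat b_s)=H(\rho)$ and $H(\rho\beta_\epsilon^t)=H(\rho)(\rho\wedge\beta_\epsilon^t)$. Therefore
\begin{equation}\label{eq:theta}
 \theta=\sigma(A)+P\bigl([\rho\wedge\beta_0^t]-[\overline{\Lambda_R}*\Lambda_f]\bigr)-P\bigl([\rho\wedge\beta_1^t]-[\overline{\Lambda_R}*\Lambda_{\hat f}]\bigr).
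\end{equation}

\textbf{Step 3}. We identify the four loops in \eqref{eq:theta}. Since $\rho$ is trivial over $V$, we have $[\rho\wedge\beta_\epsilon^t]=[\rho\wedge\alpha_\epsilon^t]$. Translating back turns this into $[\rho^{-t}\wedge\alpha_\epsilon]$. Rotating the direction $-\e$ to $\e$ then gives
\begin{equation}\label{eq:first}
 [\rho\wedge\beta_\epsilon^t]=[\rho^t\wedge\alpha_\epsilon]=\lk_\epsilon(L^\epsilon,R^0).
\end{equation}
The path $\Lambda_f$ is the diagonal of the family $T_f(\rho^s\alpha_0^t)$. Deform it to the path along the edges $t=0$ and $s=\tau$. The label $\alpha_0$ is trivial at every point which lies above another one. So the edge path is $\bigl(T_R(\rho^s)T_A(\rho^s)\bigr)*T_f(\alpha_0^t)$, and
\begin{equation}\label{eq:second}
\begin{split}
 [\overline{\Lambda_R}*\Lambda_f]&=[T_A(\rho^t)]+[T_A(\alpha_0^t)]+[T_R(\alpha_0^t)]\\
 &=\lk_0(L^1,R^0)+\lk_0(L^1,L^0)+\lk(R^1,L^0).
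\end{split}
\end{equation}
In the same way, $[\overline{\Lambda_R}*\Lambda_{\hat f}]=[\hat T_A(\rho^t)]+[\hat T_A(\hat\alpha^t)]+[T_R(\hat\alpha^t)]$.

For $a=\rho$ or $\hat\alpha$, the class $[\hat T_A(a^t)]$ is a sum over the double points in a fiber. By \eqref{eq:coord}, the crossing of the two sheets contributes $(-1)^m\lk_1(L^0,a)$ to it, and contributes $(-1)^m$ to the degree of $\hat\alpha$. A double point of sheet $1$ with upper preimage $u$ contributes $\pm\langle c\mapsto a^t(\nu_1(c,u),0)\rangle_1$, where the sign is its contribution to the degree of $\hat\alpha$. The bracket does not depend on $u$, because the complement of the support of $\hat\alpha$ in $\R^m$ is connected. As $\hat\alpha$ has degree one, these signs add up to $1-(-1)^m$. Finally, the path $\hat b_s$ allows us to replace $\hat\alpha$ by $\alpha_1$ in $\lk_1(L^0,\hat\alpha)$ and in $\lk(R^1,\hat\alpha)$. Thus, for some $w\colon A\to\Omega J$,
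\begin{equation}\label{eq:third}
 [\overline{\Lambda_R}*\Lambda_{\hat f}]=\lk_1(L^0,R^0)+\lk_1(L^0,L^1)+\lk(R^1,L^1)+(1-(-1)^m)\langle w\rangle_1 .
\end{equation}
The last term is killed by $P$, by Lemma~\ref{lem:two}. Substituting \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} in \eqref{eq:theta} gives $\theta=\sigma(A)+P(\ell_0-\ell_1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:odd} and \ref{thm:order}}\label{s:odd}
Let $m$ be even and $j\le3m-3$, and put $k=j-2m+1$. We detect the odd torsion by the third James--Hopf map $H_3\colon J\to J(S^{3m})$. It is given by $H_3(1)=1$ and $H_3(wv)=H_3(w)(H(w)\wedge v)$.

\begin{lemma}\label{lem:eta}
There is a homomorphism $\eta\colon\pi_{j+1}(F_q,G_q)\to\pi^s_k$ such that, if $g$ is self-transverse, the class $d$ of the path in Lemma~\ref{lem:model} satisfies
\[
 \eta(d)=\sum_{\epsilon,\epsilon'}(-1)^{\epsilon+\epsilon'}\lk(L^\epsilon,R^{\epsilon'}).
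\]
\end{lemma}
\begin{proof}
In \S\ref{s:review} replace $Z$ by $Z\times J(S^{3m})$, replace $H$ by $(H,H_3)$, and replace $w\wedge v$ by $(w\wedge v,H(w)\wedge v)$. The recursion \eqref{eq:H} still holds. Hence the construction of $\psi$ and the proof of Proposition~\ref{prop:key} remain valid, since neither uses James' theorem on the fiber of $H$.

For a class $[\gamma;\mu_0,\mu_1]$ in the new group $\pi_j(\Gamma)$, let $\gamma_3$ be the second component of $\gamma$. Let $\Lambda_i$ be the first component of the null-homotopy in $\mu_i$. The loop $\overline{B_0(\Lambda_0)}*\gamma_3*B_0(\Lambda_1)$ defines a homomorphism to $\pi_{j+m+1}(J(S^{3m}))=\pi^s_k$. Let $\eta$ be its composite with $\psi$.

For the crossing change we have $H\lambda_f=H\lambda_{\hat f}=H\rho$, so
\[
 \gamma_3=\sld_f(H\rho)*H_3\kappa_s*\overline{\sld_{\hat f}(H\rho)}.
\]
The middle path is constant outside $V$. Over $V$ it is a fiberwise loop, which is null-homotopic because $\pi_{2m+1}(J(S^{3m}))=0$. Lemma~\ref{lem:slide} holds, with the same proof, for labels with values in $Z$. So $\gamma_3$ is homotopic to a constant path, and $\eta(d)$ is the stable class of $\overline{\Lambda_f}*\Lambda_{\hat f}$. Subtract \eqref{eq:second} from \eqref{eq:third}, and use that $\lk$ is symmetric for even $m$.
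\end{proof}

\begin{lemma}\label{lem:count}
If $k>0$, then $\pi_{j+1}(F_q,G_q)[\frac12]$ and $\pi^s_k[\frac12]$ are finite groups of the same order.
\end{lemma}
\begin{proof}
We invert $2$ throughout. Note that $m\ge4$. Let $\calF$, $\Psi$ and $W$ be the homotopy fibers of
\[
 G_q\to F_q,\qquad S^m\to\Omega S^{m+1},\qquad S^{m-1}\to\Omega^2S^{m+1}.
\]
We use the following facts from \cite[Chapter~XIII]{To}. There is Serre's splitting
\[
 \pi_{i+1}(S^m)=E\pi_i(S^{m-1})\oplus[\iota,\iota]\circ\pi_{i+1}(S^{2m-1}).
\]
The space $W$ is $(3m-4)$-connected. For $l\le m-1$ there is an exact sequence
\begin{equation}\label{eq:W}
 \pi^s_l\xrightarrow{3}\pi^s_l\to\pi_{3m-3+l}(W)\to\pi^s_{l-1}\xrightarrow{3}\pi^s_{l-1},
\end{equation}
whose second map is composition with a generator of $\pi_{3m-3}(W)=\Z/3$.

Evaluation gives a fibration $\Omega^m\Psi\to\calF\to S^m$. Its boundary map $\partial_i\colon\pi_{i+1}(S^m)\to\pi_{i+m}(\Psi)$ satisfies $\partial(\alpha\circ E\beta)=\pm\partial\alpha\circ E^m\beta$. The image of $\partial\alpha$ in $\pi_*(S^m)$ is $\pm[\alpha,\iota]$ \cite{Wh}. In particular $\partial\iota$ lifts $\pm[\iota,\iota]$. Serre's splitting and the five lemma give
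\[
 \pi_{i+m}(\Psi)=\partial\iota\circ\pi_{i+m}(S^{2m-1})\oplus\pi_{i+m-1}(W).
\]
The map $\partial_i$ sends the first summand to the first summand by $\pm E^m$. By the connectivity of the fibers of the double suspensions, this is onto for $i=j$ and bijective for $i=j-1$. So $\operatorname{coker}\partial_j$ and $\ker\partial_{j-1}$ can be computed on the quotients by the first summands.

On these quotients, $\partial_i$ is composition with the $W$-component of $\partial[\iota,\iota]$. This component is nonzero. Indeed, $[[\iota,\iota],\iota]$ has order $3$ and is negated by composition with $-\iota$, whereas every $[\iota,\iota]\circ\beta$ is fixed. Now \eqref{eq:W}, with $l=k+1$ and $l=k$, gives
\[
 \operatorname{coker}\partial_j\cong\ker(3\colon\pi^s_k\to\pi^s_k),\qquad\ker\partial_{j-1}\cong3\pi^s_k .
\]
The order of $\pi_j(\calF)=\pi_{j+1}(F_q,G_q)$ is the product of the orders of these two groups, which is the order of $\pi^s_k$.
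\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The case $k=0$ is Sakai's formula \eqref{eq:Sakai}. Let $k>0$ and invert $2$. By Lemma~\ref{lem:eta} and \eqref{eq:Borromean}, $\eta$ is onto. By Lemma~\ref{lem:count} it is an isomorphism. Put $\calS=2\,\partial_H\circ\eta^{-1}$. The formula follows from \eqref{eq:Haefliger} and Lemma~\ref{lem:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Part (ii) was proved in \S\ref{s:example}. For (i), let $m$ and $j$ be arbitrary. Apply Theorem~\ref{thm:main} to the crossing $A_1$ of $f_S$, for $S\subset\{2,3\}$, using diagrams with the same $\tilde g$. By Lemma~\ref{lem:slide} applied at $A_2$ and $A_3$, the class $\sigma(A_1)$ does not depend on $S$.

The label $\rho$ and the operator $T_R$ are each a product of three factors, which belong to $A_2$, to $A_3$ and to the rest. Pointwise multiplication in $Z$ induces the addition of $\pi_{j+1}(Z)$. So $\ell_0-\ell_1$ is a sum of terms, each of which depends on at most one of the two changes. The alternating sum over $S$ therefore vanishes in $\pi_0(\K_{n,j})\otimes\Bbbk$.

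If $m$ is even and $j\le3m-3$, perturb $g$ away from the crossings to make it self-transverse. The same argument with Theorem~\ref{thm:odd} shows that the alternating sum also vanishes after inverting $2$. Hence it is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:unknot}}\label{s:unknot}
\begin{lemma}\label{lem:realize}
If $j\le3m-3$, then every element of $\Theta$ is $\sigma(A)$ for some crossing $A$ of some embedding.
\end{lemma}
\begin{proof}
Put $l=j-m\le2m-3$. By the Pontryagin--Thom construction, an element of $\Theta$ is represented by a compact framed $(l+1)$-manifold $Q\subset\R^n\times I$ whose boundary is a framed submanifold of $\R^j\times\partial I$. We have $2(l+1)<n$ and $l+1<2m$. By general position, the class depends only on the stably framed manifold $Q$ and on the framed embedding of its boundary.

We first replace $Q$ by a cylinder. We may assume that $\partial Q$ lies at one end. Cut $Q$ along a level $A$ of a self-indexing Morse function into $Q_0$ and $Q_1$, built from a collar of $\partial Q$ and from the empty set respectively, with handles of index at most $m-1$. By Hirsch's theorem \cite{Hir}, each $Q_i$ has a framed immersion in $\R^j$ which induces its stable framing. We choose the immersion of $Q_0$ to extend $\partial Q$ along the first framing vector. Since $2(m-1)<j$ and $(m-1)+l<j$, we may assume that each immersion is injective on the spine formed by the cores of the handles and $\partial Q$. After shrinking $Q_i$ towards its spine, the immersion is an embedding. Lifting by the Morse function gives framed cobordisms in $\R^j\times I$, which contribute zero in $\Theta$. So the class is represented by a stably framed cylinder $A\times I$ with framed embeddings $L^0,L^1\subset\R^j$ of its ends. We translate these to be disjoint.

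Choose a homotopy from $L^0$ to $L^1$ in $\R^j$ which is stationary near its ends. Choose also a loop in $\R^q$ which leaves $0$ upwards, returns from below, and avoids $0$ in between. Together they give a map $A\times I\to\R^n$ which meets the standard $\R^j$ only at its ends. We make it an embedding by general position. Its normal bundle has rank $2m>l+1$. So every stable framing of the cylinder which extends those of the ends comes from a normal framing which has the form \eqref{eq:coord} at the ends.

Such a framing thickens the cylinder to a box, in the sense of Appendix~\ref{s:boxes}, for the standard framed $\R^j$. Proposition~\ref{prop:box} turns the box into a crossing by an ambient isotopy. The class $\sigma(A)$ is represented by our cylinder, prolonged by the slides and the quarter turn. As the stable framing of the cylinder was arbitrary, we can obtain the given class.
\end{proof}

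\begin{proof}[Proof of Theorem~\ref{thm:unknot}]
Let $\calU$ be the set of all differences $[f]-[f_A]$. It is closed under negation and connected sum, so it is a subgroup. The difference $[f]-[f_A]$ is represented by $f\sharp(f_A)^*$, which the change at $A$ makes trivial. Thus we have to prove $\calU=\calN$. A crossing change is realized by an isotopy in $\R^{n+1}$, so $\calU\subset\calN$.

By Theorem~\ref{thm:main}, Lemma~\ref{lem:slide} and \eqref{eq:three}, the group $\calU\otimes\Bbbk$ contains $3\Pi P(\beta)$ for every $\beta\in\pi^s_{j-2m+1}$. If $m$ is even, $3$ is a unit of $\Bbbk$. If $m$ is odd, then $2P(\beta)=0$ as in the proof of Lemma~\ref{lem:two}. In both cases $\calU\otimes\Bbbk$ contains the image of $\Pi P$. By Theorem~\ref{thm:main} it then contains every $\Pi\sigma(A)$, and Lemma~\ref{lem:realize} gives $\calU\otimes\Bbbk=\calN\otimes\Bbbk$.

For even $m$, Theorem~\ref{thm:odd} and \eqref{eq:Borromean} also give $\calU[\frac12]=\calN[\frac12]$. Hence $\calU=\calN$.
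\end{proof}

\appendix
\section{More general crossing changes}\label{s:boxes}
Let $A$ be a closed $(j-m)$-manifold. A \emph{box} for $f\in\K_{n,j}$ is an embedding in $\R^n$ of $A\times\R^m\times\R^m\times[-2,2]$, with coordinates $(c,u_0,u_1,z)$, which meets the knot exactly in the two sheets
\[
 \{u_1=0,\ z=-1\}\qquad\text{and}\qquad\{u_0=0,\ z=1\}.
\]
We require their normal framings $(\partial_{u_1},\partial_z)$ and $(\partial_{u_0},\partial_z)$ to extend to a positive normal framing of $f$. Passing one sheet through the other defines a crossing change, without reference to a projection. We denote by $L^0$ and $L^1$ the parts of the two sheets where $u_0=u_1=0$.

Here are two sources of boxes. First, let $g$ be a self-transverse immersion, and let $A$ be a union of components of its manifold of double pairs. Suppose that the vertical segments joining these pairs are disjoint and meet the knot only at their ends. Then they thicken to a box, whatever passes above or below them.

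Second, let $A$ be as in Definition~\ref{def:crossing}, but allow $g$ to be singular elsewhere. The vertical rays show that the upward push-off of $L^1$ and the downward push-off of $L^0$ are null-homotopic in the knot complement. The normal sphere bundle is homotopy equivalent to the complement, so the vertical field on $L^0\sqcup L^1$ extends to a normal field of $f$. Completing it to a framing gives a box.

\begin{proposition}\label{prop:box}
Let $f$ have finitely many disjoint boxes, with one common framing. After adding a distant summand, shrinking the boxes and applying an ambient isotopy, $p\circ f$ is an immersion and the boxes define crossings in the sense of Definition~\ref{def:crossing}. No summand is needed if the framing is standard at infinity.
\end{proposition}
\begin{proof}
Regard the union of the boxes as one box. Adding $f^*$ if necessary, we make the framing standard at infinity. Use it to identify a thin tubular neighborhood of the knot with $\R^j\times\R^q$. The cylinder $A\times0\times0\times[-1,1]$ meets this neighborhood only over the vertical axis of $\R^q$.

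We prolong the cylinder beyond $L^1$ as follows. In $\R^q$, follow an embedded arc which starts upwards from $0$, leaves the axis and returns to it higher up. While the arc is off the axis, translate $L^1$ in $\R^j$ into the region where $f$ is standard. Then continue vertically upwards. Prolong the cylinder beyond $L^0$ in the same way, downwards.

The result is a concordance of embeddings of $A$ in a slab $\R^{n-1}\times[-r,r]$ whose interior contains the knot. It meets the knot only in $L^0\sqcup L^1$, and it has codimension $2m\ge4$. By Hudson's theorem \cite{Hu}, a compactly supported ambient isotopy of the slab carries any concordance of codimension at least three to a vertical cylinder. By the uniqueness of tubular neighborhoods, we can also make a smaller box a vertical product.

The last framing vector is now vertical near $L^0\sqcup L^1$. By the relative and local form of the compression theorem \cite{RS}, a $C^0$-small isotopy, fixed there and near infinity, makes it vertical everywhere. The projection is then an immersion, and no third sheet meets the vertical cylinder.
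\end{proof}

\end{document}
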